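\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\RD}{\mathcal{RD}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{A Short Proof of the Coset-Code Inner Bound for\\ Multiple Descriptions Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the achievable rate-distortion (RD) region of Shirani and Pradhan for the $l$-descriptions problem, which combines Sperner Set Coding (SSC) with arbitrarily many summations of coset codes. We give a short, self-contained proof of their theorem. One first-moment estimate for the size of a list yields both the covering and the packing bounds, and no variance or decoding error probability is computed. In the second part of the paper, we consider the larger region in which covering is required only for linearly independent combinations. We show that the packing bounds then need a correction term, and derive the corrected region from the same proof. A three-descriptions example shows that this region is strictly larger than the SSC region.
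\end{abstract}

\section{Introduction}

In multiple-descriptions (MD) source coding, an encoder turns a memoryless source into $l$ messages, and every nonempty subset of the messages must yield a reconstruction of prescribed quality. The classical inner bounds for $l=2$ are due to El Gamal and Cover \cite{EGC} and to Zhang and Berger \cite{ZB}. They were extended to general $l$ in \cite{VKG}, and combined with message sharing and binning in \cite{CMSB}. Shirani and Pradhan \cite{SP} went further in two steps. Their SSC scheme has one codebook for each nontrivial Sperner family of decoders. Their final scheme adds coset codes with common subcodes, so that a decoder can recover a sum of codewords without recovering the summands. Its performance is their main theorem \cite[Theorem 7]{SP}.

The proof in \cite{SP} rests on the mutual covering and packing lemmas \cite{EK} and on new versions of both for coset codes. For two codes, covering is proved by Chebyshev's inequality, with a case analysis over eight index vectors, and packing needs a second case analysis. The extensions to longer and to multiple summations are outlined or omitted.

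In this paper, we prove the general theorem directly. We describe codebooks and bins alike by random parity checks, and bound the expected number of sequences that pass the same checks as a given sequence. This one bound is enough, for two reasons. First, the encoder can compute the list of candidates at every decoder. If the lists have size $2^{o(n)}$, it can point to the correct entries at no cost in rate. Second, the same bound says that few quantizations of a source sequence share a syndrome, so they occupy a fraction $2^{-o(n)}$ of all syndromes. A random code therefore works with probability $2^{-o(n)}$, and the encoder can name a working code among $2^{o(n)}$ of them, again at no cost in rate.

The region in \cite{SP} can be read in two ways, and we treat both. As printed, it imposes a covering bound on every set of linear combinations. This is Theorem \ref{thm:SP} below, and we prove it in full. The two-codebook case \cite[Theorem 5]{SP} and the examples there suggest that only linearly independent sets are intended. Under that reading the statement is false in general (Example \ref{ex:pack}). Theorem \ref{thm:coset} proves it with a corrected packing bound. The correction vanishes when each decoder recovers at most one new variable of each summation. We also give a short proof of the strict gain over SSC.

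Several ingredients come from earlier work. Muramatsu and Miyake \cite{MM} and Yassaee, Aref and Gohari \cite{YAG} view a codebook as a hash value fixed in advance. The closest proof for the MD problem is that of Muramatsu \cite{Mur}, which uses an independent hash for each variable, separate balanced-coloring and collision lemmas, and stochastic encoders. Applying one matrix to all summands is due to K\"orner and Marton \cite{KM}. Lim, Feng, Pastore, Nazer and Gastpar \cite{Lim1,Lim2} prove covering, packing and Markov lemmas for nested linear codes, and sort competing codewords by their linear dependence on the true ones. We use the same kind of sorting; related conditions on linear projections appear in \cite{MRRSW}. The principle that few collisions force many hash values underlies the leftover hash lemma \cite{ILL}, and our repetition step is the usual proof of type covering \cite{CK}. Our contribution is to arrange these ideas so that a single expectation carries the whole proof.

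Section \ref{sec:notation} fixes the notation, and Section \ref{sec:prelim} states the theorem of \cite{SP}. Section \ref{sec:main} contains its complete proof. Section \ref{sec:examples} gives the two examples, and Section \ref{sec:coset} derives the corrected region. We close in Section \ref{sec:conclusion}.

\section{Definitions and Notation}\label{sec:notation}

Alphabets are finite and logarithms are binary. The set of descriptions is $\sL=[1,l]$, and the set of decoders is $\mathcal L=2^{\sL}\setminus\{\emptyset\}$. Bold letters denote sequences of length $n$, and functions act on them symbol by symbol.

\begin{Definition}
The auxiliary random variables are collected in a tuple $Z=(Z^{(s)})_s$ of finitely many \emph{groups} $Z^{(s)}\in\mathbb F_{q_s}^{m_s}$. A \emph{form} $\alpha$ is a linear functional on one group, and $Z_\alpha$ is its value. For a set $\sF$ of forms, $Z_\sF=(Z_\alpha)_{\alpha\in\sF}$. A \emph{flat} $\Lambda$ consists of one subspace $\Lambda^{(s)}$ of forms for each group. The flat of all forms is $\Omega$, and we identify $Z_\Omega$ with $Z$. Spans, bases and linear independence are understood group by group.
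\end{Definition}

Given a distribution $P$ of $(X,Z)$, fix $n$-types $P_n\to P$, and let $\sT$ be the set of pairs $(\bx,\bz)$ of joint type $P_n$. We use one standard fact, the size of a conditional type class \cite[Lemma 2.5]{CK}. If $A$ and $B$ are functions of $(X,Z)$ and $(\bx,\bz)\in\sT$, then
\begin{equation}\label{eq:types}
\big|\{A(\bx',\bz') : (\bx',\bz')\in\sT,\ B(\bx',\bz')=B(\bx,\bz)\}\big|=2^{nH(A|B)+o(n)}.
\end{equation}
Entropies are evaluated under $P$, and all $o(n)$ terms are uniform over $\sT$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Statement}

The source is memoryless with distribution $P_X$ on $\mathsf X$. Decoder $\sN\in\mathcal L$ has a bounded distortion function $d_\sN$, which is averaged over the block.

\begin{Definition}
A code of length $n$ maps $X^n$ to messages $M_1,\ldots,M_l$, and maps $(M_i)_{i\in\sN}$ to a reconstruction $\hat X^n_\sN$ for each $\sN\in\mathcal L$. A vector $(R_i,D_\sN)_{i\in\sL,\sN\in\mathcal L}$ is \emph{achievable} if there are codes of every length $n$ in which $M_i$ takes at most $2^{nR_i+o(n)}$ values and $\mathbb E\,d_\sN(X^n,\hat X_\sN^n)\le D_\sN+o(1)$.
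\end{Definition}

\subsection{Prior Works}

The scheme of \cite{SP} has a variable $U_{\mathcal M}$ for each nontrivial Sperner family $\mathcal M$ on $\sL$. We embed its alphabet in a finite field and regard it as a group of length one. For each summation $s$ there is a group $(V_{1,s},\ldots,V_{m_s,s})$ over $\mathbb F_{q_s}$, with sum $W_s=\sum_kV_{k,s}$. Let $\sA$ be the set of forms $U_{\mathcal M}$, $V_{k,s}$ and $W_s$. Let $\sA^*$ consist of the $U_{\mathcal M}$ and all nonzero combinations $\sum_k\alpha_kV_{k,s}$.

Each $a\in\sA$ is assigned a Sperner family. Decoder $\sN$ recovers the set $\sA_\sN$ of those $a$ whose family has a member contained in $\sN$. Write $\hat\sA_\sN=\bigcup_{\emptyset\ne\sN'\subsetneq\sN}\sA_{\sN'}$. The only property of these sets that we use is that $\sA_\sN$ increases with $\sN$.

\begin{Definition}\label{def:SP}
For a distribution $P$ of $(X,Z)$ with marginal $P_X$, and reconstruction functions $g_{\mathcal L}=(g_\sN)$, the set $\RD_{linear}(P,g_{\mathcal L})$ consists of the vectors for which some nonnegative numbers $(t_\alpha)_{\alpha\in\sA^*}$ and $(\rho_{a,i})_{a\in\sA,i\in\sL}$ satisfy
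\begin{align}
&H(Z_\sF|X)\ge\sum_{\alpha\in\sF}t_\alpha,\qquad\forall\,\sF\subseteq\sA^*,\label{eq:cov}\\
&H(Z_\sJ|Z_{\sA_\sN\setminus\sJ})\le\sum_{a\in\sJ}\Big(t_a+\sum_{i\in\sN}\rho_{a,i}\Big),\qquad\forall\,\sN\in\mathcal L,\ \sJ\subseteq\sA_\sN\setminus\hat\sA_\sN,\label{eq:pack}\\
&R_i\ge\sum_{a\in\sA}\rho_{a,i},\qquad D_\sN\ge\mathbb E\,d_\sN\big(X,g_\sN(Z_{\sA_\sN})\big).\label{eq:RD}
\end{align}
\end{Definition}

\begin{Theorem}[Shirani and Pradhan]\label{thm:SP}
Every vector in $\RD_{linear}(P,g_{\mathcal L})$ is achievable.
\end{Theorem}

This is Theorem 7 of \cite{SP}. With one summation it is their Theorem 6. With no summation it is their Theorems 3 and 4, and the closure of the union over $P$ and $g_{\mathcal L}$ is then the SSC region.

\begin{Remark}
In \cite{SP}, $t_\alpha=\log q-r_\alpha$, where $r_\alpha$ is the rate assigned to the codebook of $\alpha$; for SSC, $t_{\mathcal M}=H(U_{\mathcal M})-r_{\mathcal M}$. Their second family of covering bounds implies \eqref{eq:cov}, because it assigns to the one-term combination $V_{k,s}$ a rate no larger than that of its own codebook. A negative $t_\alpha$ may be replaced by zero. This relaxes \eqref{eq:pack}, and \eqref{eq:cov} for $\sF$ follows from \eqref{eq:cov} for $\{\alpha\in\sF:t_\alpha>0\}$. In addition, \cite{SP} ties the $r_\alpha$ together through intersection rates, sets certain $\rho_{a,i}$ to zero, and lets $g_\sN$ depend on one variable only. Dropping these restrictions can only enlarge the region.
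\end{Remark}

\begin{Remark}
We have repaired the index ranges. The bin rates in \eqref{eq:pack} are summed only over descriptions that decoder $\sN$ receives, as in the proofs of \cite{SP}; otherwise a description of rate zero could deliver the source. The rate $R_i$ counts the bins of the $V$'s and $W$'s as well as those of the $U$'s. The zero combination is excluded, and a summation has $m_s\ge2$ terms.
\end{Remark}

\section{Coding with Parity-Check Layers}\label{sec:main}

\subsection{Main Results}

Codebooks and bins will be objects of a single kind. A \emph{layer} $b$ consists of a subspace $K_b$ of forms of one group, a rate $\gamma_b\ge0$, and a destination $i_b\in\{0\}\cup\sL$. It applies the same $n\gamma_b$ bits of parity checks to every form in $K_b$. If $i_b\in\sL$, the results are a bin index, sent on description $i_b$. If $i_b=0$, they are fixed in advance and define a codebook. For a finite collection of layers, a flat $\Lambda$ and a possibly empty $\sN\subseteq\sL$, put
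\[
c_\sN(\Lambda)=\sum_{b:\ i_b\in\sN\cup\{0\}}\gamma_b\dim(K_b\cap\Lambda).
\]
This is the rate of the checks on $Z_\Lambda$ that are known from the code and the descriptions in $\sN$. Decoder $\sN\in\mathcal L$ is to recover $Z_{\Gamma_\sN}$, where the flats $\Gamma_\sN$ increase with $\sN$. Let $\hat\Gamma_\sN$ be the span of the $\Gamma_{\sN'}$ with $\emptyset\ne\sN'\subsetneq\sN$.

\begin{Definition}
The set $\RD_{layer}(P,g_{\mathcal L})$ consists of the vectors for which some collection of layers satisfies
\begin{align}
&H(Z_\Lambda|X)\ge c_\emptyset(\Lambda)\qquad\text{for all flats }\Lambda,\label{eq:Lcov}\\
&H(Z_{\Gamma_\sN}|Z_\Lambda)\le c_\sN(\Gamma_\sN)-c_\sN(\Lambda)\qquad\text{for all }\sN\in\mathcal L\text{ and flats }\hat\Gamma_\sN\subseteq\Lambda\subseteq\Gamma_\sN,\label{eq:Lpack}\\
&R_i\ge\sum_{b:\ i_b=i}\gamma_b\dim K_b,\qquad D_\sN\ge\mathbb E\,d_\sN\big(X,g_\sN(Z_{\Gamma_\sN})\big).\label{eq:LRD}
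\end{align}
\end{Definition}

\begin{Theorem}\label{thm:layer}
Every vector in $\RD_{layer}(P,g_{\mathcal L})$ is achievable.
\end{Theorem}

For each layer $b$, with field $\mathbb F_{q_b}$, draw an independent uniform matrix $G_b$ with $n$ columns and $k_b=\lceil n\gamma_b/\log q_b\rceil$ rows. Write $G=(G_b)$. For $\sN\subseteq\sL$ and a flat $\Gamma$, define
\[
\phi_{\sN,\Gamma}(\bz)=\big(G_b\bz_\alpha:\ i_b\in\sN\cup\{0\},\ \alpha\text{ in a fixed basis of }K_b\cap\Gamma\big),
\]
which depends only on $\bz_\Gamma$. Given side information $Y$, a function of $(X,Z)$, the \emph{list} of a pair $(\bx,\bz)\in\sT$ is
\[
\big\{\bz'_\Gamma:\ (\bx',\bz')\in\sT,\ \by'=\by,\ \phi_{\sN,\Gamma}(\bz')=\phi_{\sN,\Gamma}(\bz)\big\}.
\]
It contains $\bz_\Gamma$. The set $\{\alpha\in\Gamma:\bz'_\alpha=\bz_\alpha\}$ is a flat, which we call the \emph{agreement flat} of $\bz'_\Gamma$.

\begin{Lemma}[List Lemma]\label{lem:list}
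For every $(\bx,\bz)\in\sT$ and every flat $\Lambda\subseteq\Gamma$, the expected number of list entries with agreement flat $\Lambda$ is at most
\[
2^{n[H(Z_\Gamma|Y,Z_\Lambda)-c_\sN(\Gamma)+c_\sN(\Lambda)]+o(n)}.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:types}, there are at most $2^{nH(Z_\Gamma|Y,Z_\Lambda)+o(n)}$ candidates $\bz'_\Gamma$. Fix one. On $K_b\cap\Gamma$, the linear map $\alpha\mapsto\bz'_\alpha-\bz_\alpha$ has kernel $K_b\cap\Lambda$. Its image therefore has dimension $e_b=\dim(K_b\cap\Gamma)-\dim(K_b\cap\Lambda)$. The candidate passes the checks of layer $b$ exactly when $G_b$ vanishes on this image, which has probability $q_b^{-k_be_b}\le2^{-n\gamma_be_b}$. The product over the layers with $i_b\in\sN\cup\{0\}$ is at most $2^{-n[c_\sN(\Gamma)-c_\sN(\Lambda)]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
We attach $2^l$ lists to each pair in $\sT$, one for each decoder and one for the encoder. We bound their sizes by summing Lemma \ref{lem:list} over the flats, whose number does not depend on $n$.

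\step{Packing Bounds} The list of decoder $\sN$ has $\Gamma=\Gamma_\sN$ and $Y=Z_{\hat\Gamma_\sN}$. The agreement flat of every entry contains $\hat\Gamma_\sN$. By \eqref{eq:Lpack}, the expected size of the list is at most some $\lambda_\sN=2^{o(n)}$.

\step{Covering Bounds} The list of the encoder has $\sN=\emptyset$, $\Gamma=\Omega$ and $Y=X$. Call $\phi_{\emptyset,\Omega}(\bz)$ the \emph{syndrome} of $\bz$. It lies in a vector space product $\Sigma$, not depending on $G$, of size $2^{nc_\emptyset(\Omega)+O(1)}$. The list consists of the members of $\sT(\bx)=\{\bz':(\bx,\bz')\in\sT\}$ that have the same syndrome as $\bz$. By \eqref{eq:Lcov},
\[
H(Z|X,Z_\Lambda)+c_\emptyset(\Lambda)\le H(Z|X,Z_\Lambda)+H(Z_\Lambda|X)=H(Z|X).
\]
So the expected size of this list is at most some $\lambda_\emptyset=2^{n[H(Z|X)-c_\emptyset(\Omega)]+o(n)}$.

\step{Codebook Generation} Fix $\bx$ of type $P_{n,X}$, the source marginal of $P_n$. Given $G$, call $\bz\in\sT(\bx)$ \emph{good} if for every $\sN\subseteq\sL$ the corresponding list has at most $2^{l+1}\lambda_\sN$ entries. By Markov's inequality and the union bound, each $\bz$ is good with probability at least $1/2$.

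Draw $\xi$ uniformly from $\Sigma$, independently of $G$. Say that $(G,\xi)$ \emph{serves} $\bx$ if some good $\bz$ has syndrome $\xi$. At most $2^{l+1}\lambda_\emptyset$ good sequences share a syndrome, since they all lie in the encoder list of any one of them. Hence
\[
\Pr\{(G,\xi)\text{ serves }\bx\}\ \ge\ \frac{\mathbb E\,|\{\text{good }\bz\}|}{2^{l+1}\lambda_\emptyset|\Sigma|}\ \ge\ \frac{|\sT(\bx)|}{2^{l+2}\lambda_\emptyset|\Sigma|}\ =:\ p_n .
\]
The number $p_n$ does not depend on $\bx$, and $p_n=2^{-o(n)}$ by \eqref{eq:types}. Draw $\lceil n(1+\ln|\mathsf X|)/p_n\rceil=2^{o(n)}$ independent pairs $(G,\xi)$. The probability that some $\bx$ of type $P_{n,X}$ is served by none of them is at most $|\mathsf X|^ne^{-n(1+\ln|\mathsf X|)}<1$. Fix a collection of pairs that serves every such $\bx$.

\step{Encoding} The encoder replaces $X^n$ by a sequence $\bx$ of type $P_{n,X}$ nearest to it in Hamming distance. It picks a pair $(G,\xi)$ that serves $\bx$, and a good $\bz$ with syndrome $\xi$. Every description carries a header of $o(n)$ bits, which gives the index of the pair and, for each $\sN\in\mathcal L$, the lexicographic position of $\bz_{\Gamma_\sN}$ in the list of decoder $\sN$. Description $i$ also carries $G_b\bz_\alpha$ for each layer with $i_b=i$ and each $\alpha$ in a basis of $K_b$. By \eqref{eq:LRD}, its length is at most $nR_i+o(n)$.

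\step{Decoding} We show by induction on $|\sN|$ that decoder $\sN$ recovers $\bz_{\Gamma_\sN}$. It runs the decoders $\sN'\subsetneq\sN$ and obtains $\bz_{\hat\Gamma_\sN}$ by linearity. From $\xi$ and its descriptions it obtains $\phi_{\sN,\Gamma_\sN}(\bz)$, again by linearity. These data determine its list, and the header selects the correct entry.

The decoder outputs $g_\sN(\bz_{\Gamma_\sN})$. Since $(\bx,\bz)$ has type $P_n$, the distortion with respect to $\bx$ is at most $D_\sN+o(1)$. The fraction of positions in which $\bx$ differs from $X^n$ is the total variation distance between their types. Its mean tends to zero by the law of large numbers. As $d_\sN$ is bounded, the expected distortion with respect to $X^n$ is also at most $D_\sN+o(1)$.
\end{proof}

\subsection{The Region of Shirani and Pradhan}

\begin{proof}[Proof of Theorem \ref{thm:SP}]
Regard every $Z_a$, $a\in\sA$, as a separate group of length one. The relations $W_s=\sum_kV_{k,s}$ are then simply properties of the joint distribution, and flats correspond to subsets of $\sA$. Give each $a$ a layer of rate $t_a$ with destination $0$, and for each $i\in\sL$ a layer of rate $\rho_{a,i}$ with destination $i$. Take $\Gamma_\sN=\sA_\sN$. Then \eqref{eq:Lcov} is \eqref{eq:cov} for $\sF\subseteq\sA$, \eqref{eq:Lpack} is \eqref{eq:pack} with $\sJ=\sA_\sN\setminus\Lambda$, and \eqref{eq:LRD} is \eqref{eq:RD}. Theorem \ref{thm:layer} applies.
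\end{proof}

\begin{Remark}
This specialization shares no checks between variables. It does not need to, because \eqref{eq:cov} for dependent sets such as $\{V_1,V_2,V_1+V_2\}$ already pays for a separate codebook for the sum. Shared checks become useful when the bounds for dependent sets are removed, which we do next.
\end{Remark}

\section{Linear Coding Examples}\label{sec:examples}

Both examples use a two-bit form of binary erasure quantization \cite{MY}. Let $E$ be uniform on $\{0,1,2\}$, and let $B_1,B_2$ be uniform bits, all independent. Call $B_i$ \emph{needed} if $E\in\{0,i\}$. Let $Q_i=B_i$ if $B_i$ is needed, and let $Q_i$ be a fresh uniform bit otherwise. Then $Q_1,Q_2$ are independent uniform bits. Conditionally on $(E,B_1,B_2)$, each $Q_i$ has entropy $1/3$, while $Q_1+Q_2$ and $(Q_1,Q_2)$ both have entropy $2/3$.

\subsection{Gains Due to Shared Parity Checks}

The following is an erasure version of \cite[Example 4]{SP}.

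\begin{Example}\label{ex:gain}
Let $X=(E,B_1,B_2)$ and $l=3$. For $i=1,2$, decoder $\{i\}$ outputs a bit $\hat B_i$, which should equal $B_i$ when $B_i$ is needed. Decoder $\{3\}$ outputs a bit $\hat B_3$, which should equal $B_1+B_2$ when $E=0$. Decoders $\{1,3\}$ and $\{2,3\}$ output estimates of $(B_1,B_2)$, in which the needed bits should be correct. Each distortion is the indicator that the requirement fails, and the other decoders are unconstrained.
\end{Example}

\begin{Lemma}\label{lem:gain}
The vector with $R_1=R_2=R_3=2/3$ and zero distortions is achievable. It is not in the closure of the union of the sets $\RD_{linear}(P,g_{\mathcal L})$. In particular, it is not in the SSC region.
\end{Lemma}

\begin{proof}
Take the single group $(Q_1,Q_2)$, and a layer on the whole group with rate $1/3$ and destination $0$. Then \eqref{eq:Lcov} holds. Let $\Gamma_{\{1\}},\Gamma_{\{2\}},\Gamma_{\{3\}}$ be the lines spanned by $Q_1$, $Q_2$, $Q_1+Q_2$, and put a layer of rate $2/3$ with destination $i$ on $\Gamma_{\{i\}}$. At decoder $\{i\}$, \eqref{eq:Lpack} reads $1\le1/3+2/3$. Every other decoder has $\Gamma_\sN=\hat\Gamma_\sN=\Omega$ and knows $(Q_1,Q_2)$. So the vector is achievable by Theorem \ref{thm:layer}. The second claim is proved in Appendix \ref{ap:gain}.
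\end{proof}

\subsection{The Need for Additional Packing Bounds}

\begin{Example}\label{ex:pack}
Let $X=(E,B_0,B_1,B_2)$, where $B_0$ is a further independent uniform bit, and let $l=4$. Decoders $\{1\}$ and $\{2,3\}$ should reproduce $B_0$. Decoder $\{1,2,4\}$ should reproduce $B_0$ and the needed bits. Distortions are again indicators of failure, and the other decoders are unconstrained.
\end{Example}

\begin{Lemma}\label{lem:pack}
The vector with $(R_1,R_2,R_3,R_4)=(1,1,2/3,1/3)$ and zero distortions satisfies Definition \ref{def:SP} if \eqref{eq:cov} is imposed only on linearly independent sets. However, with these $R_1,R_2,R_3$, zero distortions are achievable only if $R_4\ge2/3$.
\end{Lemma}

\begin{proof}
See Appendix \ref{ap:pack}.
\end{proof}

The cause is double counting. A decoder that already knows $V_1+V_2$ learns the same thing from a shared check on $V_1$ as from that check on $V_2$, while \eqref{eq:pack} credits it with both.

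\section{Achievable RD Region using Structured Codes}\label{sec:coset}

We now allow any number of summations of any lengths, keep only the covering bounds for independent sets, and subtract the checks that are counted more than once. In the setting of Definition \ref{def:SP}, let $\Gamma_\sN$ be the span of $\sA_\sN$. Put $\tau_s=t_{W_s}$ for a summation, and $\tau_s=0$ for the group of a variable $U_{\mathcal M}$. We require $t_\alpha\ge\tau_s$ for every $\alpha\in\sA^*$ in group $s$. This holds for any coset codes, since a combination of some of them is no larger than the sum of all of them.

\begin{Definition}\label{def:coset}
The set $\RD_{coset}(P,g_{\mathcal L})$ consists of the vectors for which some such nonnegative $(t_\alpha)$ and $(\rho_{a,i})$ satisfy \eqref{eq:RD}, satisfy \eqref{eq:cov} for all linearly independent $\sF$, and satisfy
\begin{equation}\label{eq:newpack}
H(Z_\sJ|Z_\Lambda)\le\sum_{a\in\sJ}\Big(t_a+\sum_{i\in\sN}\rho_{a,i}\Big)-\sum_s\tau_s\nu_s
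\end{equation}
for all $\sN\in\mathcal L$ and flats $\hat\Gamma_\sN\subseteq\Lambda\subseteq\Gamma_\sN$. Here $\sJ=\sA_\sN\setminus\Lambda$, the set $\sJ^{(s)}$ is its part in group $s$, and
\[
\nu_s=|\sJ^{(s)}|-\dim\big(\Gamma_\sN^{(s)}/\Lambda^{(s)}\big)
\]
is the number of independent linear relations among the members of $\sJ^{(s)}$ modulo $\Lambda$.
\end{Definition}

\begin{Theorem}\label{thm:coset}
Every vector in $\RD_{coset}(P,g_{\mathcal L})$ is achievable. The closure of the union of these sets contains the SSC region, and the containment is strict in Example \ref{ex:gain}.
\end{Theorem}

\begin{proof}
Put a layer of rate $\tau_s$ with destination $0$ on the whole of group $s$. On the line spanned by each $a\in\sA$ in group $s$, put a layer of rate $t_a-\tau_s$ with destination $0$, and layers of rates $\rho_{a,i}$ with destinations $i\in\sL$. Note that $t_a-\tau_s=0$ for $a=W_s$. Then \eqref{eq:LRD} is \eqref{eq:RD}.

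\step{Covering Bounds} Given a flat $\Lambda$, extend the $U$'s and $V$'s that it contains to a basis $\sF\subseteq\sA^*$ of $\Lambda$. In $c_\emptyset(\Lambda)$, each of these $U$'s and $V$'s accounts for $t_a$, and each remaining member $\alpha$ of $\sF$ accounts for $\tau_s\le t_\alpha$. Thus $c_\emptyset(\Lambda)\le\sum_{\alpha\in\sF}t_\alpha\le H(Z_\sF|X)=H(Z_\Lambda|X)$.

\step{Packing Bounds} We have $H(Z_{\Gamma_\sN}|Z_\Lambda)=H(Z_\sJ|Z_\Lambda)$, and
\[
c_\sN(\Gamma_\sN)-c_\sN(\Lambda)\ge\sum_s\bigg[\tau_s\dim\big(\Gamma_\sN^{(s)}/\Lambda^{(s)}\big)+\sum_{a\in\sJ^{(s)}}\Big(t_a-\tau_s+\sum_{i\in\sN}\rho_{a,i}\Big)\bigg].
\]
The right side equals that of \eqref{eq:newpack}, so Theorem \ref{thm:layer} gives achievability.

Without summations, Definitions \ref{def:SP} and \ref{def:coset} coincide. The layers in the proof of Lemma \ref{lem:gain} are the case $V_k=Q_k$, $t_{V_1}=t_{V_2}=t_W=1/3$ and $\rho_{V_1,1}=\rho_{V_2,2}=\rho_{W,3}=2/3$ of Definition \ref{def:coset}. That lemma therefore gives strictness.
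\end{proof}

\begin{Remark}
If all $\nu_s$ vanish, \eqref{eq:newpack} follows from \eqref{eq:pack}, because $Z_\Lambda$ determines $Z_{\sA_\sN\setminus\sJ}$. The packing bounds of \cite{SP} thus need no change when each $\sA_\sN\setminus\hat\sA_\sN$ has at most one member in each group, as in Examples 4 and 6 there. Nor do they in the setting of the two-codebook packing lemma of \cite{SP}, where $\sA_\sN=\{V_1,V_2\}$ and $\hat\sA_\sN=\emptyset$. There, the extra bound for a line spanned by $\alpha$ follows from \eqref{eq:pack} and $H(Z_\alpha)\ge t_\alpha\ge\tau_s$. In Example \ref{ex:pack}, \eqref{eq:newpack} asks for $R_4\ge2/3$, which meets the converse in Lemma \ref{lem:pack}.
\end{Remark}

\section{Conclusion}\label{sec:conclusion}

We proved the inner bound of Shirani and Pradhan from one estimate of an expected list size, using a header of $o(n)$ bits in place of the mutual covering and packing lemmas. The proof is the same for any number of summations, of any lengths and over any finite fields. We also showed that restricting the covering bounds to independent combinations requires a correction to the packing bounds. One shared matrix per summation achieves the corrected region, which strictly contains the SSC region.

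\appendix
\section{Proofs for Section \ref{sec:examples}}

On average $4/3$ of the bits $B_1,B_2$ are needed. If they can be estimated from a variable $Y$ with error probability $o(1)$, Fano's inequality gives
\begin{equation}\label{eq:fano}
I(Y;X)\ge I(Y;E)+I(Y;B_1,B_2|E)\ge I(Y;E)+\tfrac43-o(1).
\end{equation}

\subsection{Proof of Lemma \ref{lem:gain}}\label{ap:gain}

Suppose that a sequence of vectors satisfying Definition \ref{def:SP} converges to the given one. Limits below are taken along this sequence, and no bound on the auxiliary alphabets is used. Write $\sA_1$, $\sA_{13}$, and so on, for the decoded sets. For $\sF\subseteq\sA$ put $\sigma(\sF)=H(Z_\sF)-\sum_{a\in\sF}t_a$. By \eqref{eq:cov}, $\sigma(\sF)\ge I(Z_\sF;X)\ge0$. Moreover,
\begin{equation}\label{eq:mod}
\sigma(\sF)+\sigma(\sF')=\sigma(\sF\cup\sF')+\sigma(\sF\cap\sF')+I(Z_\sF;Z_{\sF'}|Z_{\sF\cap\sF'}),
\end{equation}
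so $\sigma$ is subadditive. Let $\sD=\sA_1\cup\sA_2$ and $\sC=\sD\cap\sA_3$.

\step{Step 1} We derive two independence relations. For $j\in\{1,2,3\}$ and $i\in\{1,2\}$, \eqref{eq:pack} gives
\[
\sigma(\sA_j)\le\sum_{a\in\sA_j}\rho_{a,j}\le R_j,\qquad
\sigma(\sA_{i3})-\sigma(\sA_i\cup\sA_3)\le\sum_{a\notin\sA_i\cup\sA_3}(\rho_{a,i}+\rho_{a,3}).
\]
Add the bounds for decoders $\{i\}$, $\{3\}$ and $\{i,3\}$, in which no bin rate occurs twice. By \eqref{eq:mod} and \eqref{eq:fano},
\[
R_i+R_3\ge\sigma(\sA_{i3})+\sigma(\sA_i\cap\sA_3)\ge\tfrac43+I(Z_{\sA_{i3}};E)+\sigma(\sA_i\cap\sA_3)-o(1).
\]
Hence $I(Z_{\sA_{i3}};E)\to0$ and, by subadditivity, $I(Z_\sC;X)\le\sigma(\sC)\to0$. Pinsker's inequality gives the following property.
\begin{itemize}
\item[$(*)$] The probability of an event determined by $Z_{\sA_{i3}}$ changes by $o(1)$ when we condition on a value of $E$.
\end{itemize}

\step{Step 2} We show that $\hat B_3=\hat B_1+\hat B_2$. Every equality in this step holds with conditional probability tending to one. Given $E=0$, the claim follows from the distortion constraints. Let $B_2'$ be the estimate of $B_2$ at decoder $\{1,3\}$. Given $E=0$, we have $B_2'=\hat B_1+\hat B_3$. By $(*)$ the same holds given $E=2$, and in that case also $B_2'=B_2=\hat B_2$. This proves the claim for $E=2$. The case $E=1$ is symmetric. By Fano's inequality, $H(\hat B_3|Z_\sD)\to0$.

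\step{Step 3} Let $f(Z_\sC)$ be the most likely value of $\hat B_3$ given $Z_\sC$. Then
\[
\Pr\{\hat B_3\ne f(Z_\sC)\}=\Pr\{B_1+B_2\ne f(Z_\sC)\mid E=0\}+o(1)=\tfrac12+o(1).
\]
The first equality uses $(*)$ and the constraint at decoder $\{3\}$. The second uses $I(Z_\sC;X)\to0$ and Pinsker's inequality. The binary entropy of $p\le1/2$ is at least $2p$, so $H(\hat B_3|Z_\sC)\to1$. With Step 2, this gives $I(Z_{\sA_3};Z_\sD|Z_\sC)\ge1-o(1)$. Now \eqref{eq:mod} and \eqref{eq:fano} yield
\[
R_1+R_2+R_3\ge\sigma(\sD)+\sigma(\sA_3)\ge\sigma(\sD\cup\sA_3)+I(Z_{\sA_3};Z_\sD|Z_\sC)\ge\tfrac73-o(1).
\]
The left side tends to $2$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:pack}}\label{ap:pack}

Take $U_{\{1\}}=B_0$ and $U_{\{2\}}=B_0+Q_2$, with the other $U$'s constant, and put $t_a=0$ for every $U$. Take $V_1=Q_1$ and $V_2=Q_1+Q_2$, so that $W=Q_2$, and put $t_{V_1}=t_{V_2}=t_W=1/3$. This corresponds to two cosets of one linear code. The entropies listed in Section \ref{sec:examples} give \eqref{eq:cov} for all independent sets.

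Assign the family $\{\{3\}\}$ to $W$, and the family $\{\{1,2,4\}\}$ to $V_1$ and $V_2$. Descriptions $1,2,3,4$ carry bins of $U_{\{1\}},U_{\{2\}},W,V_1$, respectively, at their full rates. The nontrivial cases of \eqref{eq:pack} are $1\le1$ at decoders $\{1\}$ and $\{2\}$, $1\le\frac13+\frac23$ at decoder $\{3\}$, and
\[
H(V_1,V_2|U_{\{1\}},U_{\{2\}})=1\le\tfrac23+R_4
\]
at decoder $\{1,2,4\}$. Decoder $\{2,3\}$ obtains $B_0=U_{\{2\}}+W$, and all distortions are zero. This proves the first claim. (To make the families distinct, as \cite[Theorem 5]{SP} asks, add a fifth description of rate one from which $V_1$ alone is decoded.) In \eqref{eq:newpack}, the flat spanned by $\hat\Gamma_{\{1,2,4\}}$ and $W$ has $\nu_s=1$ and adds the condition $1\le\frac13+R_4$.

For the converse, consider any sequence of codes with vanishing distortions. Fano's inequality gives $H(B_0^n|M_1)=o(n)$ and $H(B_0^n|M_2,M_3)=o(n)$. Since $H(M_1)\le n+o(n)$ and $H(B_0^n)=n$, the first relation gives $H(M_1|B_0^n)=o(n)$. Therefore $H(M_1|M_2,M_3)=o(n)$, and
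\[
H(M_1,M_2,M_4)\le H(M_2,M_3,M_4)+o(n)\le n\big(\tfrac53+R_4\big)+o(n).
\]
Decoder $\{1,2,4\}$ reproduces $B_0$ as well as the needed bits. As in \eqref{eq:fano}, its rate-distortion function is at least $7/3-o(1)$ as the distortion tends to zero. Shannon's converse gives $H(M_1,M_2,M_4)\ge\frac73n-o(n)$, so $R_4\ge2/3$. \qed

\begin{thebibliography}{99}

\bibitem{SP} F. Shirani and S. S. Pradhan, ``An achievable rate-distortion region for multiple descriptions source coding based on coset codes,'' arXiv:1602.01911, February 2016; \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 5, pp. 3781--3809, 2018. All numbering and all comments above refer to the arXiv version.

\bibitem{EGC} A. El Gamal and T. M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 6, 1982.

\bibitem{ZB} Z. Zhang and T. Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, no. 4, 1987.

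\bibitem{VKG} R. Venkataramani, G. Kramer and V. K. Goyal, ``Multiple description coding with many channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 9, 2003.

\bibitem{CMSB} E. Akyol, K. Viswanatha and K. Rose, ``Combinatorial message sharing and random binning for multiple description coding,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{MM} J. Muramatsu and S. Miyake, ``Hash property and coding theorems for sparse matrices and maximum-likelihood coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.

\bibitem{YAG} M. H. Yassaee, M. R. Aref and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014.

\bibitem{Mur} J. Muramatsu, ``Distributed source coding, multiple description coding, and source coding with side information at decoders using constrained-random number generators,'' arXiv:2410.07939, 2024.

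\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, 1979.

\bibitem{Lim1} S. H. Lim, C. Feng, A. Pastore, B. Nazer and M. Gastpar, ``A joint typicality approach to algebraic network information theory,'' arXiv:1606.09548, 2016.

\bibitem{Lim2} S. H. Lim, C. Feng, A. Pastore, B. Nazer and M. Gastpar, ``Towards an algebraic network information theory: Simultaneous joint typicality decoding,'' arXiv:1901.03274, 2019.

\bibitem{MRRSW} J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas and M. Wootters, ``LDPC codes achieve list decoding capacity,'' in \emph{Proc. IEEE FOCS}, 2020.

\bibitem{ILL} R. Impagliazzo, L. A. Levin and M. Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. ACM STOC}, 1989.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

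\bibitem{MY} E. Martinian and J. S. Yedidia, ``Iterative quantization using codes on graphs,'' arXiv:cs/0408008, 2004.

\end{thebibliography}

\end{document}
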